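\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathcal{T}_\E}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cm}{\mathbf{x}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sz}{\mathrm{Sz}}
\DeclareMathOperator{\ca}{Cap}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf ORBITS IN THE SZEG\H{O} CLASS\\ AND THE DIRECT CAUCHY THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
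\maketitle

\begin{quote}
{\bf Abstract.}
Let $\E\subset\R$ be a Parreau--Widom set. Christiansen showed that, under the direct Cauchy theorem, every Jacobi matrix in the Szeg\H{o} class for $\E$ is asymptotic to a reflectionless matrix with spectrum $\E$. We prove that this conclusion is equivalent to the direct Cauchy theorem, even if only absolutely continuous measures are considered. For Muckenhoupt weights, in contrast, we prove it on every $\E$ whose reflectionless matrices have no singular spectrum. This includes sets where the direct Cauchy theorem fails. For arbitrary $\E$, we also determine the characters for which the conclusion holds, and all possible sets of right limits.
\end{quote}

\section{Introduction}

This paper is about the behaviour of Jacobi matrices under the shift. For $J=\{a_n,b_n\}$, one- or two-sided, put $J_m=\{a_{n+m},b_{n+m}\}$. The entrywise limit points of $J_m$ as $m\to\infty$ are the \emph{right limits} of $J$.

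Throughout, $\E\subset\R$ is a Parreau--Widom set, $d\mu_\E$ is its equilibrium measure and $\Sz(\E)$ its Szeg\H{o} class (see Section~\ref{sec2}). We write $\T$ for the compact set of two-sided Jacobi matrices which have spectrum $\E$ and are reflectionless there. By Remling's theorem \cite{Rem}, all right limits of $J\in\Sz(\E)$ lie in $\T$. The finer question is whether $J$ follows a single orbit. We say that $J$ is \emph{asymptotic to} $J'=\{a_n',b_n'\}\in\T$ if
\begin{equation}\label{limit}
|a_n-a_n'|+|b_n-b_n'|\to0\quad\text{as }n\to\infty .
\end{equation}

Christiansen \cite[Thm.~1.2]{C} proved that if the direct Cauchy theorem (DCT) holds on $\overline\C\setminus\E$, then every $J\in\Sz(\E)$ is asymptotic to a unique $J'\in\T$, and
\begin{equation}\label{sums}
\prod_{n}(a_n/a_n')\quad\text{and}\quad\sum_n(b_n-b_n')\quad\text{converge}.
\end{equation}
This extended results for finite gap sets \cite{W,CSZ} and for homogeneous sets \cite{PY}.

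The known converse results concern almost periodicity. The \emph{frequencies} of $\E$ are the equilibrium masses to the right of its gaps. We call them \emph{independent} if they are rationally independent together with $1$. Volberg and Yuditskii \cite{VY} showed that if the frequencies are independent, all matrices in $\T$ are purely absolutely continuous, and DCT fails, then no matrix in $\T$ is almost periodic. See \cite{CSYZ} for a related result on Chebyshev polynomials. This does not decide \eqref{limit}, in which $J'$ may be any element of $\T$. Our first result does so, with no assumption on frequencies or spectral type.

\begin{theorem}\label{A}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] DCT holds on $\overline\C\setminus\E$;
\item[\rm(b)] every $J\in\Sz(\E)$ is asymptotic to some $J'\in\T$;
\item[\rm(c)] every $J\in\Sz(\E)$ with purely absolutely continuous spectral measure is asymptotic to some $J'\in\T$.
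\end{itemize}
\end{theorem}

For a large class of weights, however, DCT is not the right hypothesis. We write $w\in A_2$ if the lift of $w:\E\to[0,\infty)$ to the unit circle by the universal covering map is a Muckenhoupt $A_2$ weight. Every measurable $w$ with $\log w$ bounded qualifies.

\begin{theorem}\label{B}
{\rm(a)} Suppose that all matrices in $\T$ have purely absolutely continuous spectrum. Let the spectral measure of $J$ be the sum of $w\,d\mu_\E$, with $w\in A_2$, and finitely many point masses in $\R\setminus\E$. Then $J$ is asymptotic to some $J'\in\T$, and \eqref{sums} holds.

{\rm(b)} Suppose that the frequencies are independent and some matrix in $\T$ has singular spectrum. Then there is $w$, with $\log w$ bounded, such that the Jacobi matrix of $w\,d\mu_\E$ is not asymptotic to any $J'\in\T$.
\end{theorem}

The hypothesis of (a) follows from DCT and is strictly weaker. It holds for all weakly homogeneous sets \cite{PR}, and some weakly homogeneous Parreau--Widom sets violate DCT \cite{Y}. The proof identifies $J'$ and gives the asymptotics of the orthonormal polynomials (Theorem~\ref{poly}).

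Next we drop all assumptions on $\E$. Each $J$ in $\Sz(\E)$ or $\T$ has a character $\chi(J)$ in the compact group $\Gamma^*$ dual to the fundamental group of $\overline\C\setminus\E$. The shift divides $\chi(J)$ by a fixed character $\chi_0$. Let $\GG$ be the closed subgroup generated by $\chi_0$; it equals $\Gamma^*$ exactly when the frequencies are independent. The \emph{fibre} over $\xi\in\Gamma^*$ is $\{K\in\T:\chi(K)=\xi\}$. Let $\Theta$ be the set of characters whose fibre has more than one element. It is empty if and only if DCT holds.

\begin{theorem}\label{Cc}
Let $\xi\in\Gamma^*$. Every $J\in\Sz(\E)$ with $\chi(J)=\xi$ is asymptotic to some $J'\in\T$ if and only if $\xi\GG\cap\Theta=\emptyset$. In that case $J'$ is unique and \eqref{sums} holds.
\end{theorem}

At the end of \cite[Sect.~3]{C} it is asked whether all elements of a fibre can be reached along subsequences, or only some. The next theorem answers this.

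\begin{theorem}\label{D}
Let $\xi\in\Gamma^*$.

{\rm(a)} A set $\LL\subset\T$ is the set of right limits of some $J\in\Sz(\E)$ with $\chi(J)=\xi$ if and only if it is nonempty, closed, invariant under the shift and its inverse, and $\chi(\LL)\subset\xi\GG$.

{\rm(b)} If $m_l\to\infty$ and $\xi\chi_0^{-m_l}\to\xi_*$, there is $J\in\Sz(\E)$ with $\chi(J)=\xi$ such that every element of the fibre over $\xi_*$ is the limit of a subsequence of $J_{m_l}$.
\end{theorem}

Apart from Theorem~\ref{B}(a), which is proved in Section~\ref{sec6}, the results rest on three things:
\begin{itemize}
\item[(1)] Christiansen's Jost asymptotics for right limits (Theorem~\ref{known}), which do not need DCT;
\item[(2)] the fact that $\Theta$ has measure zero in \emph{every} coset of $\GG$ (Proposition~\ref{coset});
\item[(3)] two ways of leaving an orbit without changing the character: gluing pieces of orbits (Section~\ref{sec4}), and inserting rapidly oscillating factors in the weight (Section~\ref{sec5}).
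\end{itemize}
Given (1), (2) and Theorem~\ref{D}, we can prove Theorem~\ref{Cc} at once.

\begin{proof}[Proof of Theorem~\ref{Cc}]
Suppose that $\xi\GG\cap\Theta=\emptyset$, and let $J'$ be the element of the fibre over $\xi$. If $J_{m_l}\to K$ and $J'_{m_l}\to K'$, then $\chi(K)=\chi(K')\in\xi\GG$ by \eqref{charlim} below. Hence $K=K'$, and \eqref{limit} follows by compactness. Lemma~\ref{conseq} gives uniqueness and \eqref{sums}.

Now let $\xi_*\in\xi\GG\cap\Theta$. By Proposition~\ref{coset}, $\xi_*$ is a limit of points of $\xi\GG\setminus\Theta$, and by compactness the fibres near such a point have small diameter. So there are $m_l\to\infty$ such that $\xi\chi_0^{-m_l}\to\xi_*$ and the diameters of the fibres over $\xi\chi_0^{-m_l}$ tend to $0$. After passing to a subsequence, there is one matrix $K$ such that $J'_{m_l}\to K$ for \emph{all} $J'$ in the fibre over $\xi$. Take $J$ from Theorem~\ref{D}(b). Since $J_{m_l}$ diverges, $J$ is asymptotic to none of these $J'$. By Lemma~\ref{conseq} there are no other candidates.
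\end{proof}

Two points are left open, both for dependent frequencies. We do not know whether Theorem~\ref{B}(b) holds in that case, or whether a coset of $\GG$ can avoid a nonempty $\Theta$.

\section{Parreau--Widom sets and Jost functions}\label{sec2}

We collect the facts we need. Those stated without proof can be found in \cite{C12,C,SY,VY,Y}.

Let $\E=[\al,\be]\setminus\bigcup_{j\ge1}(\al_j,\be_j)$ be a regular compact set, $g$ the Green's function of $\Omega=\overline\C\setminus\E$ with pole at $\infty$, and $c_j$ the critical point of $g$ in $(\al_j,\be_j)$. The set is \emph{Parreau--Widom} if $\sum_jg(c_j)<\infty$. Then $d\mu_\E=f_\E\,dt$ with $\log f_\E\in L^1(d\mu_\E)$. The density $f_\E$ is bounded below on $\E$, because $d\mu_\E$ is the balayage of the arcsine law of $[\al,\be]$.

A matrix $J=\{a_n,b_n\}_{n\ge1}$, with spectral measure $f\,dt+d\mu_{\rm s}$ and eigenvalues $x_k$ outside $\E$, belongs to $\Sz(\E)$ if
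\[
\sigma_{\rm ess}(J)=\E,\qquad\int\log f\,d\mu_\E>-\infty,\qquad\sum_kg(x_k)<\infty .
\]

Let $\cm:\DD\to\Omega$ be the universal covering map with $\cm(0)=\infty$ and $(z\cm)(0)>0$, and let $\Gamma$ be its Fuchsian group. We identify functions on $\Omega$ or $\E$ with their lifts. Normalised Lebesgue measure $dm$ on $\partial\DD$ corresponds to $\frac12d\mu_\E$ on each of the two sides of $\E$. A function $h$ has character $\xi\in\Gamma^*$ if $h\circ\gamma=\xi(\gamma)h$ for all $\gamma\in\Gamma$, and is \emph{automorphic} if $\xi=1$. We write $H^p(\xi)$ for the functions in $H^p(\DD)$ with character $\xi$, and $\|\cdot\|$ for the norm of $L^2(dm)$.

Let $B(\cdot,p)$ be the Blaschke product with simple zeros on the orbit of $p$, and $\chi_p$ its character. Then $-\log|B(z,p)|$ is the Green's function of $\Omega$ at $(\cm(z),\cm(p))$. We normalise by $B(0,p)>0$ if $\cm(p)\ne\infty$, and $B=B(\cdot,0)$ by $(\cm B)(0)=\ca(\E)$. The group $\Gamma$ has free generators $\gamma_j$, given by loops around $\E\cap[\be_j,\be]$, and
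\begin{equation}\label{harm}
\chi_p(\gamma_j)=\exp\bigl(2\pi i\,\omega_j(\cm(p))\bigr),
\end{equation}
where $\omega_j$ is the harmonic measure of $\E\cap[\be_j,\be]$. Choose $z_j$ with $\cm(z_j)=c_j$, put $\Delta=\prod_jB(\cdot,z_j)$, and let $\nu$ be the character of $\Delta$. DCT is the statement that $\int h/\Delta\,dm=h(0)/\Delta(0)$ for all $h\in H^1(\nu)$.

If $\log w\in L^1(d\mu_\E)$, let $D_w$ be the outer function with $|D_w|^2=w$ and $D_w(0)>0$, and let $\zeta_w$ be its character. The function $D_w$ is real on $(-1,1)$. Both $D_w(0)$ and $\zeta_w$ depend continuously on $\log w\in L^1(d\mu_\E)$. Put $O=1/D_{\pi f_\E}\in H^\infty$. The \emph{Jost function} of $J\in\Sz(\E)$ is
\[
u(z;J)=D_{\pi f}(z)^{-1}\prod_kB(z,p_k),\qquad\cm(p_k)=x_k .
\]
For $K\in\T$, the restriction $K^+$ to $\ell^2(\N)$ lies in $\Sz(\E)$, and $u(\cdot\,;K)$ means $u(\cdot\,;K^+)$. We define $\chi(J)$ as the character of $O\,u(\cdot\,;J)$. This differs from the convention of \cite{C} by a fixed factor, which affects none of our statements.

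\begin{theorem}[{\cite{C12}, \cite[Thm.~4.1 and Sect.~5]{C}}]\label{known}
{\rm(a)} If $\sigma_{\rm ess}(J)=\E$ and $\sum_kg(x_k)<\infty$, then $J\in\Sz(\E)$ if and only if $\limsup a_1\cdots a_n/\ca(\E)^n>0$.

{\rm(b)} If $J\in\Sz(\E)$, then $J|_n=\{a_{k+n},b_{k+n}\}_{k\ge1}\in\Sz(\E)$ and
\begin{equation}\label{strip}
u(z;J|_n)=a_nB(z)^{-n}\bigl\langle\delta_n,(\cm(z)-J)^{-1}\delta_1\bigr\rangle\,u(z;J).
\end{equation}

{\rm(c)} If $J\in\Sz(\E)$ and $J_{m_l}\to K$ with $m_l\to\infty$, then $u(\cdot\,;J|_{m_l})\to u(\cdot\,;K)$ locally uniformly on $\DD$. In particular,
\begin{equation}\label{charlim}
\chi(J)\chi_0^{-m_l}\to\chi(K).
\end{equation}
\end{theorem}

For $K=\{a_n,b_n\}\in\T$, the reflected matrix $K^r=\{a_{-n-1},b_{-n}\}$ also lies in $\T$, and $(K_n)^r=(K^r)_{-n}$. Let $d\varrho_K$ be the spectral measure of $K$ and $\delta_0$. There are $y_j\in[\al_j,\be_j]$ such that
\begin{equation}\label{G}
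G_K(x):=\int\frac{d\varrho_K(t)}{t-x}=\frac{-1}{\sqrt{(x-\al)(x-\be)}}\prod_j\frac{x-y_j}{\sqrt{(x-\al_j)(x-\be_j)}} .
\end{equation}
If $y_j$ lies in the open gap, it is an eigenvalue of exactly one of $K^+$ and $(K^r)^+$, and we set $\epsilon_j=1$ or $-1$ accordingly. These two matrices have no other eigenvalues outside $\E$. The \emph{divisor} $\{(y_j,\epsilon_j)\}$ depends continuously on $K$, and every divisor occurs. The absolutely continuous parts of $d\varrho_K$ and of the spectral measure of $K^+$ have densities $|G_K|/\pi$ and $1/(2\pi a_0^2|G_K|)$ on $\E$. By \cite[Thm.~D]{SY}, $G_K$ has no singular inner factor:
\begin{equation}\label{fact}
-G_K=B\,D_{|G_K|}^2\prod_{j:\,y_j\notin\E}B(\cdot,p_j),\qquad\cm(p_j)=y_j .
\end{equation}
The choice $y_j=c_j$ gives the Cauchy transform $G_\E$ of $d\mu_\E$. Thus $-G_\E=B\Delta/O^2$, so
\begin{equation}\label{O}
O^2\text{ has character }\chi_0\nu,\qquad O(0)^2=\ca(\E)\Delta(0).
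\end{equation}
Finally, the Abel map $\chi:\T\to\Gamma^*$ is continuous and onto, and it is injective if and only if DCT holds (\cite{SY}; see \cite[Thm.~3.1]{C}).

It is convenient to use the normalisation of Sodin and Yuditskii,
\begin{equation}\label{e}
e_K=\frac{O\,u(\cdot\,;K)}{\sqrt2\,a_0}=D_{|G_K/G_\E|}\prod_{j:\,y_j\notin\E,\ \epsilon_j=1}B(\cdot,p_j).
\end{equation}

\begin{lemma}\label{eK}
Let $K\in\T$.
\begin{itemize}
\item[\rm(a)] $e_K\in H^2(\chi(K))$, and $|e_K|^2d\mu_\E$ is the absolutely continuous part of $d\varrho_K$. So $\|e_K\|\le1$.
\item[\rm(b)] $\chi(K)\chi(K^r)=\nu$ and $e_K(0)e_{K^r}(0)=\Delta(0)$.
\item[\rm(c)] Both $v_n=B^ne_{K_n}$ and $v_n=B^{-n}e_{(K_n)^r}$ solve $\cm v_n=a_nv_{n+1}+b_nv_n+a_{n-1}v_{n-1}$ for $n\in\Z$. The functions $e_{K_n}$ determine $K$, and $a_n=\ca(\E)\,e_{K_{n+1}}(0)/e_{K_n}(0)$.
\item[\rm(d)] The map $K\mapsto e_K$ is continuous for locally uniform convergence.
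\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is read off from \eqref{e}. By \eqref{fact}, $e_Ke_{K^r}=\Delta G_K/G_\E$, which gives (b). The recurrences in (c) follow from \eqref{strip}, applied to shifts of $K$ and $K^r$. Expanding the first one at $z=0$ gives the rest of (c).

For (d), note that $e_K^2=\Delta(G_K/G_\E)\prod_jB(\cdot,p_j)^{\epsilon_j}$. If $\cm(z)\notin[\al,\be]$, Harnack's inequality gives $-\log|B(z,p_j)|\le C_z\,g(c_j)$. So $|e_K(z)|$ is a continuous function of the divisor. The $e_K$ form a normal family and are positive at $0$, so (d) follows.
\end{proof}

\begin{lemma}\label{conseq}
If $J\in\Sz(\E)$ is asymptotic to $J'\in\T$, then $\chi(J')=\chi(J)$ and \eqref{sums} holds.
\end{lemma}

\begin{proof}
The matrices $J$ and $J'$ have the same limits along the same subsequences, so \eqref{charlim} gives the first claim. By Theorem~\ref{known}(c) and compactness, $u(z;J|_n)/u(z;J'_n)\to1$ uniformly near $z=0$. By \eqref{strip}, this ratio equals
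\[
\frac{u(z;J)}{u(z;J')}\,\Bigl(\prod_{k\le n}\frac{a_k}{a_k'}\Bigr)\Bigl(1+\cm^{-1}\sum_{k\le n}(b_k-b_k')+\mathcal O(\cm^{-2})\Bigr).
\]
Convergence of the value and the derivative at $0$ gives \eqref{sums}.
\end{proof}

\section{Fibres of the Abel map}\label{sec3}

Put
\[
\la(\xi,z)=\max\{|h(z)|:h\in H^2(\xi),\ \|h\|\le1\},\qquad\la(\xi)=\la(\xi,0),\qquad\la_-(\xi)=\frac{\Delta(0)}{\la(\nu/\xi)} .
\]
Let $\hat e^{\,\xi}$ be the unique function in the unit ball of $H^2(\xi)$ with $\hat e^{\,\xi}(0)=\la(\xi)$. It has norm $1$, and $\la(\xi)\hat e^{\,\xi}$ is the reproducing kernel at $0$. By Lemma~\ref{eK}(a),(b),
\begin{equation}\label{sandwich}
\Delta(0)\le\la_-(\chi(K))\le e_K(0)\le\la(\chi(K))\le1 .
\end{equation}
By weak compactness, $\la(\cdot,z)$ is upper semicontinuous. Hence $\la_-$ is lower semicontinuous. Also,
\begin{equation}\label{lower}
\inf_\xi\la(\xi,z)>0\quad\text{for each }z\in\DD .
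\end{equation}
Indeed, $e_K$ and $Be_{K_1}$ lie in the unit ball of $H^2(\chi(K))$. They have no common zero, since $K^+$ and $K_1^+$ have no common eigenvalue. Now use Lemma~\ref{eK}(d) and the compactness of $\T$.

Let $\Delta_M=\prod_{j>M}B(\cdot,z_j)$ have character $\nu_M$. Then $\Delta_M(0)\to1$ and $\nu_M\to1$. The next lemma is a tail version of the familiar fact that multiplication by $\Delta$ restores Cauchy's formula; compare \cite{H,VY}.

\begin{lemma}\label{tail}
$\la_-(\xi\nu_M)\ge\Delta_M(0)\la(\xi)$ for all $\xi$ and $M$.
\end{lemma}

\begin{proof}
Let $h_1\in H^2(\xi)$ and $h_2\in H^2(\nu/(\xi\nu_M))$ have norm $1$. The function $F=\Delta_Mh_1h_2/\Delta$ is automorphic and has at most simple poles, at $c_1,\dots,c_M$. For suitable constants $r_j$, the function $F-\sum_{j\le M}r_j/(\cm-c_j)$ therefore lies in $H^1$. Since $\int(t-c_j)^{-1}d\mu_\E=G_\E(c_j)=0$, we get $F(0)=\int F\,dm$. So $|F(0)|\le1$, and we maximise over $h_1,h_2$.
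\end{proof}

As a first consequence we recover the extremal matrices of \cite{SY,VY}.

\begin{corollary}\label{max}
For each $\xi$ there is $K\in\T$ with $e_{K_n}=\hat e^{\,\xi\chi_0^{-n}}$ for all $n\in\Z$.
\end{corollary}

\begin{proof}
Take $K^M$ in the fibre over $\xi\nu_M$. By \eqref{sandwich} and Lemma~\ref{tail}, $e_{K^M_n}(0)\ge\Delta_M(0)\la(\xi\chi_0^{-n})$. Any limit point of $K^M$ has the required property.
\end{proof}

Under extra assumptions on $\E$, it is shown in \cite{VY} that $\Theta$ has Haar measure zero in $\Gamma^*$. We need this on each coset of $\GG$, including the cosets that meet $\Theta$.

\begin{proposition}\label{coset}
Let $\xi\in\Gamma^*$. For almost every $\zeta$ with respect to Haar measure on $\GG$, we have $\la_-(\xi\zeta)=\la(\xi\zeta)$ and $\xi\zeta\notin\Theta$.
\end{proposition}

\begin{proof}
Let $\cm(p)\ne\infty$. The functions in $H^2(\xi)$ vanishing at $p$ form the space $B(\cdot,p)H^2(\xi/\chi_p)$. So the Gram determinant of the evaluations at $p$ and $0$ on $H^2(\xi)$ equals $\la(\xi,p)^2B(0,p)^2\la(\xi/\chi_p)^2$. Interchanging the two points and using $|B(p,0)|=B(0,p)$, we find
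\begin{equation}\label{gram}
\la(\xi/\chi_p)\,\la(\xi,p)=\la(\xi)\,\la(\xi/\chi_0,p).
\end{equation}
Let $A(\xi)=\int_\GG\log\la(\xi\zeta)\,d\zeta$. The function $\log\la(\cdot,p)$ is bounded by \eqref{lower}, and $\chi_0\in\GG$. Hence \eqref{gram} gives $A(\xi/\chi_p)=A(\xi)$.

The characters $\chi_p$ generate a dense subgroup of $\Gamma^*$. Otherwise, by duality and \eqref{harm}, some nontrivial finite integer combination $\sum n_j\omega_j$ would be integer valued on $\Omega$, and hence constant. But its boundary values jump by $n_j$ across the $j$th gap.

By Fatou's lemma $A$ is upper semicontinuous. Invariance under a dense subgroup then gives $A(\xi)\ge A(\xi')$ for all $\xi,\xi'$, so $A$ is a constant. The mean of $\log\la_-$ over any coset is thus $\log\Delta(0)-A$. Averaging Lemma~\ref{tail} and letting $M\to\infty$, we get $\log\Delta(0)-A\ge A$. As $\la_-\le\la$, the two functions agree almost everywhere on each coset.

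For almost every $\xi'\in\xi\GG$ they agree at all the points $\xi'\chi_0^{-n}$. If $\chi(K)=\xi'$, then \eqref{sandwich} forces $e_{K_n}=\hat e^{\,\xi'\chi_0^{-n}}$ for all $n$. This determines $K$.
\end{proof}

\section{Right limits in the Szeg\H{o} class}\label{sec4}

We use the metric $d(K,K')=\sum_{n\in\Z}2^{-|n|}(|a_n-a_n'|+|b_n-b_n'|)$, with undefined entries set to zero.

\begin{proposition}\label{glue}
There is a sequence $\eps_i\downarrow0$, depending only on $\E$, with the following property. Let $K^0,K^1,\ldots\in\T$ and $0=N_0<N_1<\cdots$ satisfy
\[
d\bigl(K^{i-1}_{N_i},K^i_{N_i}\bigr)\le\eps_i,\qquad i\ge1 .
\]
Let $J$ have the parameters of $K^i$ for $N_i<n\le N_{i+1}$. Then $J\in\Sz(\E)$ and
\begin{equation}\label{shadow}
\max_{N_i<n\le N_{i+1}}d(J_n,K^i_n)\to0\quad\text{as }i\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
The set $\{x\in\R:g(x)>s\}$ has $n(s)=2+\#\{j:g(c_j)>s\}$ components, and $n(s)$ is integrable near $0$. Fix $s_i\downarrow0$ with
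\begin{equation}\label{si}
\sum_{i\ge0}(2i+3)\int_0^{s_i}n(s)\,ds<\infty .
\end{equation}
All parameters of matrices in $\T$ are bounded by $C=\max_\E|t|$. Let $A^i$ be the two-sided matrix with the parameters of $K^i$ for $n\le N_{i+1}$ and those of $J$ for $n>N_{i+1}$. On any window of $\ell+2$ consecutive sites, the parameters of $A^i$ differ by at most $(\ell+2)2^{\ell+2}\eps_{i+1}$ from those of each $K^k$ used in that window. This gives \eqref{shadow}.

We first locate $\sigma(A^i)$ by a standard cut-off argument (compare \cite{LS}). Let $x\in\sigma(A^i)$, let $\psi$ be a unit vector with $\|(A^i-x)\psi\|\le\eta$, and let $1_m$ be the indicator of $[m,m+\ell)$, where $\ell\ge2$. Then
\[
\sum_m\|1_m\psi\|^2=\ell,\qquad\sum_m\|1_m(A^i-x)\psi\|^2\le\ell\eta^2,\qquad\sum_m\bigl\|[A^i,1_m]\psi\bigr\|^2\le4C^2 .
\]
So some $v=1_m\psi\ne0$ satisfies $\|(A^i-x)v\|\le(\eta+2C\ell^{-1/2})\|v\|$. Comparing $A^i$ with an element of $\T$ near the support of $v$ and letting $\eta\to0$, we obtain
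\[
\operatorname{dist}(x,\E)\le2C\ell^{-1/2}+3(\ell+2)2^{\ell+2}\eps_{i+1}.
\]
Since $g$ is continuous and vanishes on $\E$, we can choose $\eps_{i+1}$ so small that $g\le s_i$ on $\sigma(A^i)$.

Next we count eigenvalues, in the spirit of \cite[Sect.~4]{C12}. Let $I=(x_0-\rho,x_0+\rho)$ be an interval on which $g>s_i$. Suppose $v\in\ell^2(\N)$ vanishes at site $1$ and at the sites $N_k,N_k+1$ for $1\le k\le i$. These sites split $v$ into pieces $v^0,\dots,v^i$. We have $Jv^k=K^kv^k$ for $k<i$ and $Jv^i=A^iv^i$, and the vectors $(J-x_0)v^k$ have disjoint supports. None of $K^k$, $A^i$ has spectrum in $I$, so $\|(J-x_0)v\|\ge\rho\|v\|$. The spectral projection of $J$ for $I$ therefore has rank at most $2i+1$.

It follows that $\sigma_{\rm ess}(J)\subset\E$ and that $\#\{k:g(x_k)>s\}\le(2i+1)n(s)$ for $s\ge s_i$. As $J$ is bounded, \eqref{si} gives
\[
\sum_kg(x_k)=\int_0^\infty\#\{k:g(x_k)>s\}\,ds<\infty .
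\]
By \eqref{shadow}, the right limits of $J$ lie in $\T$. Their spectra are contained in $\sigma_{\rm ess}(J)$, so $\sigma_{\rm ess}(J)=\E$.

Finally, $\phi(K)=\log e_{K_1}(0)$ is uniformly continuous on $\T$. By Lemma~\ref{eK}(c),
\[
\log\frac{a_1\cdots a_{N_i}}{\ca(\E)^{N_i}}=\sum_{k<i}\Bigl(\phi(K^k_{N_{k+1}})-\phi(K^k_{N_k})\Bigr).
\]
Take $\eps_k$ so small that $d(K,K')\le\eps_k$ implies $|\phi(K)-\phi(K')|\le2^{-k}$. Then these sums are bounded, and Theorem~\ref{known}(a) shows that $J\in\Sz(\E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The conditions in (a) are necessary by \eqref{charlim}. Conversely, let $\LL$ satisfy them. Let $L^1,L^2,\ldots\in\LL$, and let $\Lambda_p\subset\N$ be infinite sets such that $\xi\chi_0^{-m}\to\chi(L^p)$ as $m\to\infty$ in $\Lambda_p$. Such sets exist, since every tail of $(\chi_0^{-m})_{m\ge1}$ is dense in $\GG$. We shall construct $J\in\Sz(\E)$ with character $\xi$ and all right limits in $\LL$, such that
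\begin{equation}\label{hit}
d(J_{n_p},L^p)\to0\quad\text{for some }n_p\in\Lambda_p,\ n_p\to\infty .
\end{equation}
Part (a) then follows by letting $L^p$ visit each point of a countable dense subset of $\LL$ infinitely often. For (b), take $\LL=\chi^{-1}(\xi\GG)$ and $\Lambda_p=\{m_l\}$, and use a countable dense subset of the fibre over $\xi_*$.

The set $\chi(\LL)$ is closed and invariant under $\chi_0^{\pm1}$, so there is $J'\in\LL$ with $\chi(J')=\xi$. By Proposition~\ref{coset} there is a point of $\xi\GG$ outside $\Theta$. It has open neighbourhoods $U_p\subset\Gamma^*$ such that $\chi^{-1}(U_p)\subset\T$ has diameter at most $\eps_{2p}$.

Put $K^i=J'$ for even $i$. Given $N_{2p-2}$, choose $N=N_{2p-1}>N_{2p-2}$ with $\xi\chi_0^{-N}\in U_p$. As $m\to\infty$ in $\Lambda_p$,
\[
\chi(L^p_{N-m})=\chi(L^p)\chi_0^{m-N}\to\xi\chi_0^{-N}.
\]
So we can choose $n_p\in\Lambda_p$ with $n_p>N$ such that $K^{2p-1}=L^p_{-n_p}$ satisfies $\chi(K^{2p-1}_N)\in U_p$. Then choose $N_{2p}>n_p$ with $\chi_0^{N_{2p}-N}$ so close to $1$ that the characters of $K^{2p-1}_{N_{2p}}$ and $J'_{N_{2p}}$ both lie in $U_p$.

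Proposition~\ref{glue} now gives $J\in\Sz(\E)$. By \eqref{shadow}, its right limits lie in $\LL$ and \eqref{hit} holds. Moreover, $J$ and $J'$ have a common limit along a subsequence of $N_{2p+1}$, so $\chi(J)=\xi$ by \eqref{charlim}.
\end{proof}

\section{Absolutely continuous measures}\label{sec5}

The matrices of Section~\ref{sec4} may have infinitely many eigenvalues. We now construct examples by changing only the weight.

Call $w$ a \emph{Szeg\H{o} weight} if $w,\log w\in L^1(d\mu_\E)$, and let $J(w)\in\Sz(\E)$ be the Jacobi matrix of $w\,d\mu_\E$ after normalisation. Put
\[
W_n(w)=\ca(\E)^{-n}\min_{P}\|P\|_{L^2(w\,d\mu_\E)},\qquad\tau_n(w)=\frac{\sqrt2\,D_w(0)}{W_n(w)},
\]
where $P$ runs over monic polynomials of degree $n$. Note that $W_n(w)$ is a continuous function of finitely many moments.

\begin{lemma}\label{tau}
{\rm(a)} If $n_l\to\infty$ and $\zeta_w\chi_0^{n_l}\to\xi$, then $\limsup\tau_{n_l}(w)\le\la(\xi)$.

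{\rm(b)} If $J(w)$ is asymptotic to some $J'\in\T$, then $\liminf\bigl(\tau_n(w)-\la_-(\zeta_w\chi_0^n)\bigr)\ge0$.
\end{lemma}

\begin{proof}
We may assume $\int w\,d\mu_\E=1$. For $J=J(w)$ we have $u(\cdot\,;J)=O/D_w$, so $\chi(J)=\chi_0\nu/\zeta_w$. By \eqref{strip} and \eqref{O},
\[
\frac{O(0)\,u(0;J|_{n+1})}{\sqrt2\,a_{n+1}}=\frac{O(0)^2\,a_1\cdots a_n}{\sqrt2\,D_w(0)\ca(\E)^{n+1}}=\frac{\Delta(0)}{\tau_n(w)} .
\]
If $J_{n_l+1}\to K$, then Theorem~\ref{known}(c) and Lemma~\ref{eK}(b) give $\tau_{n_l}(w)\to e_{K^r}(0)$ and $\zeta_w\chi_0^{n_l}\to\chi(K^r)$. With \eqref{sandwich}, this proves (a).

In case (b) it also shows that $\tau_n(w)-e_{(J'_{n+1})^r}(0)\to0$. By Lemma~\ref{conseq}, the character of $(J'_{n+1})^r$ is exactly $\zeta_w\chi_0^n$, so \eqref{sandwich} applies again.
\end{proof}

We shall violate (b) by means of factors which change neither $\zeta_w$ nor $D_w(0)$, but which polynomials of moderate degree see as an increase of the weight. They are built from the Ahlfors function
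\[
S(x)=\tanh\Bigl(\frac14\int_\E\frac{dt}{x-t}\Bigr),
\]
see \cite{Pom}. It is analytic on $\Omega$, with $S(\infty)=0$, $S(\bar x)=\overline{S(x)}$, $|S|<1$, and $|S(t\pm i0)|=1$ a.e.\ on $\E$. So its lift is an automorphic inner function, and $S^{N}\to0$ weak-$*$ in $L^\infty(dm)$ as $N\to\pm\infty$.

\begin{proposition}\label{osc}
Let $w_0$ be a Szeg\H{o} weight, $c>0$ and $\xi_k\in\zeta_{w_0}\GG$. Let $q_k$ be real polynomials with $\max_\E|q_k|<1$, and put $V_k=1/(1-q_k^2)$. Suppose that
\begin{equation}\label{hyp}
\int\bigl(|q_k|+(V_k-1)w_0\bigr)d\mu_\E\to0
\qquad\text{and}\qquad
\frac{\la(\xi_k\zeta_{V_k})}{D_{V_k}(0)}<\la_-(\xi_k)-c .
\end{equation}
Then, for some subsequence $k(i)$ and integers $N_i$, the product $w=w_0\prod_i|1-q_{k(i)}S^{N_i}|^{-2}$ is a Szeg\H{o} weight, and $J(w)$ is not asymptotic to any $J'\in\T$.
\end{proposition}

\begin{proof}
Fix $q=q_k$ and $V=V_k$. For $N>\deg q$, the function $qS^N$ is analytic on $\Omega$, vanishes at $\infty$, and is bounded by $\max_\E|q|$. So $F_N=1/(1-qS^N)$ is automorphic and invertible in $H^\infty$, and equals $1$ at $z=0$. Its modulus is the same on both sides of $\E$. Multiplying a weight $w$ by $|F_N|^2$ thus multiplies $D_w$ by $F_N$, and preserves $\zeta_w$ and $D_w(0)$. Since $\log|F_N|$ has mean zero,
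\begin{equation}\label{cost}
\int\bigl|\log|F_N|^2\bigr|\,dm=4\int\log^+|1-qS^N|\,dm\le4\int|q|\,d\mu_\E .
\end{equation}
Moreover, as $N\to\infty$,
\begin{equation}\label{weak}
|F_N|^2=\sum_{a,b\ge0}q^{a+b}S^{N(a-b)}\to V,\qquad|F_N-1|^2=q^2|F_N|^2\to V-1
\end{equation}
weak-$*$ in $L^\infty(dm)$.

We construct partial products $w_i$ and indices $n_1<n_2<\cdots$ such that
\begin{equation}\label{bad}
\tau_{n_j}(w_i)<\la_-(\zeta_{w_0}\chi_0^{n_j})-c,\qquad1\le j\le i .
\end{equation}
Suppose $w_i$ has been found; it is bounded by a multiple of $w_0$. Put $\rho_0=1$. For $i\ge1$, choose $0<\rho_i\le\rho_{i-1}/2$ so small that \eqref{bad} persists for all Szeg\H{o} weights $w$ with $D_w(0)=D_{w_0}(0)$ and $\|w-w_i\|_{L^1}\le2\rho_i$.

By \eqref{hyp}--\eqref{weak}, we can fix $k=k(i+1)$, larger than the earlier indices, such that for all large $N$
\[
\bigl\||F_N|^2w_i-w_i\bigr\|_{L^1}<\rho_i,\qquad\bigl\|\log|F_N|^2\bigr\|_{L^1}<\rho_i .
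\]
Let $n\to\infty$ along a sequence with $\zeta_{w_0}\chi_0^n\to\xi_k$. By Lemma~\ref{tau}(a) for the weight $w_iV_k$, the lower semicontinuity of $\la_-$, and \eqref{hyp}, there are arbitrarily large $n$ with
\[
\tau_n(w_iV_k)/D_{V_k}(0)<\la_-(\zeta_{w_0}\chi_0^n)-c .
\]
Fix such an $n=n_{i+1}$. By \eqref{weak}, $\tau_n(|F_N|^2w_i)$ tends to the left-hand side as $N\to\infty$. So $w_{i+1}=|F_N|^2w_i$ satisfies \eqref{bad} when $N$ is large.

Both $w_i$ and $\log w_i$ converge in $L^1(d\mu_\E)$. The limit $w$ is a Szeg\H{o} weight with $\zeta_w=\zeta_{w_0}$ and $D_w(0)=D_{w_0}(0)$, and it satisfies \eqref{bad} for all $j$. Now apply Lemma~\ref{tau}(b).
\end{proof}

To use this when $\GG\ne\Gamma^*$, we need weights with a prescribed character.

\begin{lemma}\label{outer}
Every character is of the form $\zeta_v$ for some Szeg\H{o} weight $v$.
\end{lemma}

\begin{proof}
Let $L_j(t)=\log|(t-\al_j)/(t-\be_j)|$ on $\E$. By \eqref{fact}, $(\cm-\al_j)/(\cm-\be_j)$ is outer. For real $s$, its $s$th power has character $e^{\pm2\pi is}$ at $\gamma_j$ and $1$ at the other generators, the sign being fixed by the orientation.

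Let $t_j$ be the midpoint of the $j$th gap. On $\E$ we have $\cosh(L_j/2)=|t-t_j|/\sqrt{|t-\al_j||t-\be_j|}$, so $\int\log\cosh(L_j/2)\,d\mu_\E=g(t_j)$. Since $\cosh4y\le\cosh^{16}y$, the functions $Y_j=\log\cosh2L_j\ge0$ satisfy $\int Y_j\,d\mu_\E\le16\,g(c_j)$. Hence $Y=\sum_jY_j\in L^1(d\mu_\E)$.

Given $\theta_j\in[0,1)$, let $s_j\in\{\theta_j,\theta_j-1\}$ be independent random variables with mean zero. For a finite set $I$, put $X_I=\sum_{j\in I}s_jL_j$. By convexity and independence, $\mathbb E\,e^{\pm2X_I}\le\exp\sum_{j\in I}Y_j$. Applying Jensen's inequality twice,
\[
\log\cosh\Bigl(2\,\mathbb E\!\int|X_I|\,d\mu_\E\Bigr)\le\int\log\mathbb E\cosh2X_I\,d\mu_\E\le\sum_{j\in I}\int Y_j\,d\mu_\E .
\]
So $X=\sum_js_jL_j$ converges in $L^1$ of the product measure, and $\mathbb E\int e^{2X-Y}d\mu_\E\le1$ by Fatou's lemma.

Choose a realisation for which $v=e^{2X-Y}$ is integrable and a subsequence of the partial sums tends to $X$ in $L^1(d\mu_\E)$. Then $v$ is a Szeg\H{o} weight and $\zeta_v(\gamma_j)=e^{\pm2\pi i\theta_j}\zeta_{e^{-Y}}(\gamma_j)$ for all $j$. As $Y$ does not depend on the $\theta_j$, every character arises.
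\end{proof}

We also need a counterpart of Lemma~\ref{tail} with an outer multiplier.

\begin{lemma}\label{kill}
For $\eta>0$, let $U_\eta=1+\eta|O|^{-4}$. Then $\la(\xi\zeta_{U_\eta})\le D_{U_\eta}(0)\,\la_-(\xi)$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $h_1\in H^2(\xi\zeta_{U_\eta})$ and $h_2\in H^2(\nu/\xi)$ have norm $1$, and put $H=Bh_1h_2/(O^2D_{U_\eta})$. The denominator is outer, with modulus at least $\sqrt\eta$. So $H\in H^1$, and $H$ is automorphic by \eqref{O}.

As a function on $\Omega$, $H$ vanishes at $\infty$ and $|H|$ has a harmonic majorant. Hence $H/(x\pm i)^2$ lies in $H^1$ of the upper, respectively lower, half-plane, and $H(t\pm iy)\to H(t\pm i0)$ in $L^1_{\rm loc}(\R)$. Shrinking a contour around $[\al,\be]$ onto the real line gives
\[
|(\cm H)(0)|\le\frac1{2\pi}\int_\E\bigl(|H(t+i0)|+|H(t-i0)|\bigr)dt=\int|H||O|^2dm\le\int|h_1h_2|\,dm\le1 .
\]
By \eqref{O}, $(\cm H)(0)=h_1(0)h_2(0)/(\Delta(0)D_{U_\eta}(0))$. Now maximise over $h_1,h_2$.
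\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (a)$\Rightarrow$(b) is Christiansen's theorem, and (b)$\Rightarrow$(c) is trivial. Suppose that DCT fails.

If $\la_-$ were continuous on every coset of $\GG$, the same would hold for $\la$. Proposition~\ref{coset} would give $\la=\la_-$ everywhere, and the last step of its proof would give $\Theta=\emptyset$. So $\la_-$ is discontinuous on some coset. As it is lower semicontinuous, there are $\xi$ and $c>0$ such that every neighbourhood of $\xi$ contains a point $\xi'\in\xi\GG$ with
\begin{equation}\label{jump}
\la_-(\xi')>\la_-(\xi)+2c .
\end{equation}
By Lemma~\ref{outer}, there is a Szeg\H{o} weight $v$ such that $w_0=|O|^4v$ has $\zeta_{w_0}=\xi$. Since $O$ is bounded, $w_0$ is a Szeg\H{o} weight.

Put $\varphi_\eta=(1-1/U_\eta)^{1/2}$. We have $(U_\eta-1)w_0=\eta v$, so for each $k$ we can fix $\eta$ with
\[
\int\bigl(\varphi_\eta+(U_\eta-1)w_0\bigr)d\mu_\E<1/k .
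\]
For $r<1$, the function $\min(\varphi_\eta,r)$ is an a.e.\ limit of real polynomials bounded by $r$ on $\E$. Taking $r$ close to $1$, we find polynomials $q_k$ for which the integral in \eqref{hyp} is less than $1/k$ and $\log V_k$ is as close to $\log U_\eta$ in $L^1(d\mu_\E)$ as we wish. By Lemma~\ref{kill} and upper semicontinuity, we can thus arrange that
\[
\la(\xi'\zeta_{V_k})/D_{V_k}(0)<\la_-(\xi)+c
\]
for $\xi'=\xi$, and hence for all $\xi'$ near $\xi$. Let $\xi_k\in\xi\GG$ be such a point satisfying \eqref{jump}. Then \eqref{hyp} holds, and Proposition~\ref{osc} shows that (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
By shift invariance, there are $K\in\T$ and a compact Lebesgue null set $Z\subset\E$ with $\kappa:=\varrho_K(Z)/12>0$. Let $K^M\in\T$ have the divisor of $K$ in the gaps $j\le M$, and $(c_j,-1)$ in the others. By \eqref{G}, $d\varrho_{K^M}\to d\varrho_K$ weakly.

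Write $\xi=\chi(K^M)$. The function $e_{(K^M)^r}/\Delta_M$ lies in the unit ball of $H^2(\nu/(\xi\nu_M))$. Lemmas~\ref{tail} and~\ref{eK}(b) therefore give $\la(\xi)\le e_{K^M}(0)$. So $e_{K^M}=\hat e^{\,\xi}$, which has norm $1$, and $d\varrho_{K^M}=|\hat e^{\,\xi}|^2d\mu_\E$.

These measures do not charge $Z$, yet they eventually give mass more than $11\kappa$ to each neighbourhood of $Z$. Inductively, we obtain characters $\xi_k'$ and continuous functions $\varphi_k:\E\to[0,\frac12]$, with supports disjoint from each other and from $Z$, such that $\hat e_k=\hat e^{\,\xi_k'}$ satisfies $\|\varphi_k\hat e_k\|^2>2\kappa$. Uniform approximation gives real polynomials $q_k$ with
\[
\|q_k\hat e_k\|^2\ge2\kappa,\qquad\sum_k|q_k|\le\tfrac34\ \text{ on }\E .
\]
In particular, the first condition in \eqref{hyp} holds with $w_0=1$.

Let $h\in H^2(\xi_k')$ satisfy $\|D_{V_k}h\|=1$, and write $h=s\hat e_k+h'$ with $h'\perp\hat e_k$. Since $V_k\ge1+q_k^2$, we have $|s|^2+\|h'\|^2+\|q_kh\|^2\le1$. Hence
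\[
2\kappa|s|^2\le\|sq_k\hat e_k\|^2\le2\|q_kh\|^2+2\|h'\|^2\le2(1-|s|^2).
\]
As $h(0)=s\la(\xi_k')$, this shows that
\[
\la(\xi_k'\zeta_{V_k})/D_{V_k}(0)\le(1+\kappa)^{-1/2}\la(\xi_k')\le\la(\xi_k')-2c,
\]
where $2c=(1-(1+\kappa)^{-1/2})\Delta(0)$. By Lemma~\ref{tail} and upper semicontinuity, the second condition in \eqref{hyp} holds for $\xi_k=\xi_k'\nu_M$ with $M=M(k)$ large. Since $\GG=\Gamma^*$, Proposition~\ref{osc} applies. The resulting $\log w$ is bounded because $\sum_k|q_k|\le\frac34$.
\end{proof}

\section{Muckenhoupt weights and polynomial asymptotics}\label{sec6}

We now assume the hypotheses of Theorem~\ref{B}(a). Let $d\mu$ be the spectral measure of $J$, and $P_n$ its orthonormal polynomials. Let $x_k=\cm(p_k)$ be the finitely many mass points, and let $B_X=\prod_kB(\cdot,p_k)$ have character $\chi_X$. Put
\[
\xi_n=\zeta_w\chi_0^n/\chi_X,\qquad\hat e_n=\hat e^{\,\xi_n},\qquad F_n=D_wB^nP_n .
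\]
Then $F_n$ lies in the unit ball of $H^2(\chi_X\xi_n)$.

\begin{theorem}\label{poly}
$\sqrt2\,D_wB^nP_n-B_X\hat e_n\to0$ locally uniformly on $\DD$.
\end{theorem}

We compare two extremal problems, following \cite{W,PY}. The $A_2$ condition appears in a related role in \cite{VY02}. Here DCT is replaced by norm compactness of the extremal functions, together with the Riesz projection of the disc.

\begin{proof}
By hypothesis and Lemma~\ref{eK}(a), $\|e_K\|=1$ for all $K\in\T$. So the weakly continuous map $K\mapsto e_K$ is norm continuous. By Corollary~\ref{max}, the functions $\hat e_n$ lie in a compact subset of $H^2$ and are real on $(-1,1)$.

Write $\|\cdot\|_w$ for the norm of $L^2(w\,dm)$. Since $1/w$ is integrable, this space embeds in $L^1(dm)$. The projection $\Pi$ onto Fourier modes $\le0$ is bounded on it \cite{HMW}. The functions $B_X\hat e_n/D_w$ have norm $1$ in $L^2(w\,dm)$ and lie in a compact subset of it.

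The function
\[
h_n=B^{-n}B_X\hat e_n/D_w
\]
is automorphic, and its only pole in $\Omega$ is at $\infty$. Let $Q_n$ be its polynomial part there. It is a real polynomial of degree $n$, with leading coefficient $B_X(0)\hat e_n(0)/(D_w(0)\ca(\E)^n)$. The difference $r_n=h_n-Q_n$ lies in $H^1$ and vanishes at $0$, so $\Pi r_n=0$. On $\partial\DD$, consider the real function
\[
R_n=2\re h_n-Q_n=r_n+\overline{h_n} .
\]
The operators $h\mapsto\Pi(B^nh)$ are uniformly bounded on $L^2(w\,dm)$, and they annihilate trigonometric polynomials of degree less than $n$. So they tend to $0$ uniformly on compact sets, and $\|\Pi R_n\|_w=\|\Pi\overline{h_n}\|_w\to0$. As $R_n$ is real, $R_n=2\re\Pi R_n-\int\Pi R_n\,dm$. Hence
\begin{equation}\label{Q}
\|Q_n-2\re h_n\|_w\to0 .
\end{equation}

Since $B^n\to0$ weak-$*$ in $L^\infty(dm)$, compactness also shows that $\int h_n^2w\,dm\to0$ and that $\overline{h_n}\to0$ weakly. The first fact gives $\|Q_n\|_w^2\to2$. The second gives $r_n\to0$ weakly, so $Q_n(x_k)=-r_n(p_k)\to0$. Thus $\int Q_n^2\,d\mu\to2$.

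We compute $t_n=\int P_nQ_n\,d\mu$ in two ways. It is the ratio of the leading coefficients of $Q_n$ and $P_n$, that is,
\[
t_n=B_X(0)\hat e_n(0)/F_n(0)>0 .
\]
On the other hand, the values $P_n(x_k)$ are bounded, so \eqref{Q} gives
\[
t_n=2\re\int P_n\overline{h_n}\,w\,dm+o(1)=2\re\int F_n\overline{B_X\hat e_n}\,dm+o(1).
\]
Boundedness of $P_n(x_k)$ also gives $F_n(p_k)\to0$. By \eqref{lower}, the space $H^2(\chi_X\xi_n)$ contains multiples of $B_X/B(\cdot,p_k)$ which equal $1$ at $p_k$ and whose norms are bounded in $n$. Subtracting small multiples of these, we find $\tilde F_n\in H^2(\xi_n)$ with $\|F_n-B_X\tilde F_n\|\to0$. The reproducing property of $\hat e_n$ now yields
\[
t_n=2\re\tilde F_n(0)/\hat e_n(0)+o(1)=2/t_n+o(1).
\]
Hence $t_n\to\sqrt2$, and so $\int(Q_n-\sqrt2P_n)^2d\mu\to0$.

Combining this with \eqref{Q} and multiplying by $D_wB^n$, we obtain
\[
\sqrt2F_n=B_X\hat e_n+B^{2n}\bigl(D_w/\overline{D_w}\bigr)\overline{B_X\hat e_n}+o(1)\quad\text{in }L^2(dm).
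\]
The second term tends to $0$ weakly. So $\sqrt2F_n-B_X\hat e_n\to0$ weakly in $H^2$, and hence locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Let $K$ be the matrix of Corollary~\ref{max} for the character $\xi_{-1}$, and put $J'=K^r$. Then $e_{(J'_n)^r}=\hat e_{n-1}$. By Lemma~\ref{eK}(c) and the recurrence for $P_n$,
\[
\frac{\hat e_n}{\hat e_{n-1}}=\frac{B\,(\cm-b_n')}{a_n'}+\mathcal O(z^2),\qquad
\frac{F_n}{F_{n-1}}=\frac{B\,(\cm-b_n)}{a_n}+\mathcal O(z^2).
\]
The functions $B_X\hat e_n$ are bounded and bounded away from zero on a fixed disc around $0$. By Theorem~\ref{poly}, the difference of the two ratios tends to $0$ uniformly there. Its value at $0$ gives $1/a_n-1/a_n'\to0$, and its derivative then gives $b_n/a_n-b_n'/a_n'\to0$. This proves \eqref{limit}. Since $J\in\Sz(\E)$, Lemma~\ref{conseq} gives \eqref{sums}.
\end{proof}

\end{document}
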